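\documentclass[aps,pra,reprint,groupedaddress]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Nonempty SLOCC families of $n$-qubit states in terms of the ranks of coefficient matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For even $n$, the ranks of the $m=\frac12\binom{n}{n/2}$ square coefficient matrices sort the $n$-qubit states into families that are inequivalent under stochastic local operations and classical communication (SLOCC). We show that all but a vanishing fraction of these ranks can be prescribed independently, provided each falls short of full rank by $o(n^{1/4})$. It follows that at least $2^{(1/4-o(1))m\log_2 n}$ families are nonempty, a number doubly exponential in $n$. The constant $1/4$ is optimal for families of the expected dimension. For local dimension at least three, we determine the logarithm of the number of nonempty families up to a constant factor. For six qubits, and for all large even numbers of qubits, the $m$ determinants take arbitrary values.
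\end{abstract}

\maketitle

\section{Introduction}

Entanglement is the resource behind many tasks in quantum information \cite{Nielsen}, and it is natural to identify two pure states when each can be converted into the other with nonzero probability. This is equivalence under stochastic local operations and classical communication (SLOCC). Three qubits have six SLOCC classes, whereas four or more have infinitely many \cite{Dur}. One therefore groups the classes into finitely many families, as Verstraete \emph{et al.} did for four qubits \cite{Verstraete}.

For general $n$, Li and Li \cite{LL} defined families by the ranks of the coefficient matrices, which are SLOCC invariants. With $m$ matrices they counted $2^{m[n/2]}$ families. This is a count of labels, however, and many labels belong to no state. The states they exhibited for general $n$ fill $2^{[n/2]}$ families. The scheme was later extended to unbalanced bipartitions \cite{LL2} and to qudits \cite{Wang}, and Gharahi \emph{et al.} \cite{GMO} used it to subdivide the $\lceil 2^n/(n+1)\rceil$ families given by secant varieties. Polynomial invariants separate almost all classes, but do not give a finite list \cite{GW}.

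The resolving power of the rank classification is the number of labels that actually occur. The possible single-party ranks are known \cite{CK}, and so are the linear inequalities among the logarithms of the ranks of four parties \cite{HdV,CHLW,Song}. For four qubits the three determinants satisfy a linear relation \cite{LT}, and the list in Theorem 2 of \cite{GMO} contains exactly 19 of the 64 labels. For large $n$ we know of no comparable count. Graph states, whose ranks are easily computed \cite{Hein}, supply at most $2^{n(n-1)/2}$ labels.

In this paper we show that, close to full rank, the coefficient matrices behave almost like independent matrices, up to the limit set by the number of coefficients. This gives doubly exponentially many nonempty families, together with the sharp asymptotics of the logarithm of the number that have the expected dimension. The proof runs Gaussian elimination on all the coefficient matrices at once, with random pivots, until the remaining submatrices are nearly disjoint. We then treat the determinants of all $m$ matrices by a separate construction, which we illustrate for six qubits.

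\section{Regular states and the independence of the ranks}

Let $n=2k$ and fix the local dimension $d\ge2$; qubits have $d=2$. Put $q=d^k$, $N=q^2$, and $\Omega=\{0,\dots,d-1\}^n$. An unnormalized state is a nonzero vector $|\psi\rangle=\sum_{x\in\Omega}\psi(x)|x\rangle$.

A \emph{cut} is a set $S$ of $k$ parties containing party 1, and $\bar S$ is its complement. There are $m=\frac12\binom nk$ cuts. The coefficient matrix $M_S(\psi)$ is the $q\times q$ matrix with entry $\psi(x)$ in row $x_S$ and column $x_{\bar S}$. Its \emph{corank} is $c_S=q-\operatorname{rank}M_S(\psi)$. Invertible local operators multiply $M_S$ on both sides by invertible matrices, so $c=(c_S)$ is a SLOCC invariant \cite{LL,Wang}. The family $\mathcal F_c$ consists of the states with corank vector $c$.

The square matrices of a given size and corank $\gamma$ form a manifold of codimension $\gamma^2$. Under the entrywise pairing, the annihilator of its tangent space at $M$ is the conormal space \cite{Harris}
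\begin{equation}
\mathcal N(M)=\{W:\ W^TM=0,\ MW^T=0\}.
\end{equation}
We regard each $\mathcal N(M_S(\psi))$ as a subspace of $\mathbb C^\Omega$, and call $|\psi\rangle$ \emph{regular} if these $m$ subspaces are linearly independent. Equivalently, the map $\psi\mapsto(M_S(\psi))_S$ is transversal at $\psi$ to the product of the corank manifolds. Near a regular state, $\mathcal F_c$ is thus a manifold of the \emph{expected dimension} $N-\sum_Sc_S^2$.

The relevant scale for the coranks is
\begin{equation}
\Lambda=\sqrt{N/m}=(1+o(1))\,(d/2)^{n/2}(2\pi n)^{1/4}.
\label{Lambda}
\end{equation}
All limits are taken as $n\to\infty$ with $d$ fixed.

\textsl{Theorem 1.} Let $K=K(n)=o(\Lambda)$. There is a set $\mathcal G$ of $(1-o(1))m$ cuts with the following property. Every integer vector $c$ with $0\le c_S\le K$ for $S\in\mathcal G$, and $c_S=0$ for $S\notin\mathcal G$, is the corank vector of a regular state.

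The proof occupies Secs.~IV and V. The scale $\Lambda$ is optimal: if $K\ge(1+\epsilon)\Lambda$ for a fixed $\epsilon>0$, then corank $K$ on $(1-o(1))m$ cuts gives $\sum_Sc_S^2>N$, which no regular state allows.

\textsl{Remark 1.} For large $n$ the families in Theorem 1 contain only genuinely entangled states. Indeed, if a set of at most $k$ parties is in a product with the rest, then a cut that keeps this set on one side has rank at most $q/d$, whereas $K=o(q)$. Each of these families has dimension at least $N-o(N)$, and so contains uncountably many SLOCC classes.

\section{The number of SLOCC families}

Let $\nu(n)$ be the number of nonempty families, and $\nu_0(n)$ the number that have an irreducible component of the expected dimension. Clearly $\nu_0(n)\le\nu(n)\le q^m$.

\textsl{Corollary.} For even $n$,
\begin{equation}
\log_2\nu_0(n)=(1+o(1))\,m\log_2\Lambda .
\label{count}
\end{equation}

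\textsl{Proof.} Theorem 1 with $K=\lfloor\Lambda/\ln\Lambda\rfloor$ gives $\nu_0(n)\ge(K+1)^{(1-o(1))m}$. Conversely, a component of the expected dimension requires $\sum_Sc_S^2\le N$. By the Cauchy--Schwarz inequality this implies $\sum_Sc_S\le m\Lambda$. The number of such vectors is $\binom{m+\lfloor m\Lambda\rfloor}{m}\le[e(\Lambda+1)]^m$. \hfill$\square$

For qubits, Eqs.~(\ref{Lambda}) and (\ref{count}) give
\begin{equation}
\log_2\nu(n)\ge\log_2\nu_0(n)=(1+o(1))\frac{2^n\log_2n}{4\sqrt{2\pi n}}.
\label{qubits}
\end{equation}
In particular, $\log_2\log_2\nu(n)=n+O(\log n)$. For $d\ge3$ they give
\begin{equation}
(1-o(1))\frac{mn}2\log_2\frac d2\le\log_2\nu(n)\le\frac{mn}2\log_2d,
\label{qudits}
\end{equation}
so that $\log_2\nu(n)$ has the exact order $\sqrt n\,2^n$.

\textsl{Remark 2.} For $2k+1$ parties the families are defined by the matrices with $k$ row parties \cite{LL}. Given a state of $2k$ parties, copy the digit of party 1 to a new party. The matrix with row parties $\bar S$ is then $M_S^T$ with zero columns inserted. Hence $\nu(2k+1)\ge\nu(2k)$, and the number of nonempty families is doubly exponential for odd $n$ as well.

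\section{Simultaneous elimination in the coefficient matrices}

A \emph{block system} assigns to each cut a set $I_S$ of rows and a set $J_S$ of columns of $M_S$, with $|I_S|=|J_S|=\ell_S\ge0$. We regard the block $B_S=I_S\times J_S$ as a subset of $\Omega$. Each $\eta\in\mathbb C^\Omega$ then defines an $\ell_S\times\ell_S$ submatrix on each block. The system \emph{realizes} $c$ if, for some $\eta$, these submatrices have coranks $c_S$ and linearly independent conormal spaces in $\mathbb C^\Omega$. An empty matrix has corank zero. Theorem 1 concerns the full system, in which every $B_S$ equals $\Omega$.

To \emph{pivot} at $x\in\Omega$ is to delete the row $x_S$ and the column $x_{\bar S}$ from every block $B_S$ that contains $x$. The other blocks are left unchanged.

\textsl{Lemma 1.} If the system obtained by a pivot realizes $c$, then so does the original system.

\textsl{Proof.} No new block contains the pivot $x$, so we may restrict attention to vectors $\eta$ with $\eta(x)=0$. Let $D_S(\eta)$ be the submatrix on the new block, and put $\psi=|x\rangle+\epsilon\eta$. If $x\notin B_S$, the submatrix of $\psi$ on $B_S$ is $\epsilon D_S(\eta)$. If $x\in B_S$, it is
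\begin{equation}
\begin{pmatrix}1&\epsilon\, b_S^T\\ \epsilon\, a_S&\epsilon D_S(\eta)\end{pmatrix},
\end{equation}
where the vectors $a_S$ and $b_S$ are linear in $\eta$. The Schur complement of the corner is $\epsilon[D_S(\eta)-\epsilon a_Sb_S^T]$.

Define $G_\epsilon(\eta)$ to be the tuple whose component at $S$ is $D_S(\eta)$ in the first case and $D_S(\eta)-\epsilon a_Sb_S^T$ in the second. This map is polynomial in $(\epsilon,\eta)$. By hypothesis, $G_0$ meets the product of the corank-$c_S$ manifolds transversally at some point. By the implicit function theorem, the same holds for $G_\epsilon$ with small $\epsilon\ne0$.

On matrices with nonzero corner, the Schur complement is a submersion that preserves the corank. Therefore the submatrices of the resulting $\psi$ on the original blocks have coranks $c_S$, and the intersection is again transversal. \hfill$\square$

Call a point of a block \emph{shared} if it also lies in another block. The next lemma is an elementary argument of the kind used in generic low-rank matrix completion \cite{KTT}.

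\textsl{Lemma 2.} Suppose that, for every cut with $c_S>0$, we have $\ell_S\ge2c_S$ and at most $\ell_S^2/4$ points of $B_S$ are shared. Then the system realizes $c$.

\textsl{Proof.} In a block with $c_S>0$, at least $\ell_S/2$ rows contain at most $\ell_S/2$ shared points. Choose $c_S$ of them and call them special. Start from a generic $\eta$, for which all minors of all blocks are nonzero. We shall change $\eta$ only at unshared points of special rows. Changes in different blocks then do not interfere, and the blocks with $c_S=0$ stay nonsingular.

Fix a block with $c_S>0$, and put $r=\ell_S-c_S\ge\ell_S/2$. Its nonspecial rows form an $r\times\ell_S$ matrix $A$, all of whose $r\times r$ minors are nonzero. A vector in the row space of $A$ can thus be prescribed at any $r$ positions. Each special row has at most $r$ shared entries, so we can change its other entries to place it in this row space. The block then has corank exactly $c_S$.

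Now suppose that $\sum_SW_S=0$, with $W_S$ in the conormal space of the block $B_S$. Then each $W_S$ vanishes at the unshared points of $B_S$. A special row of $W_S$ lies in the kernel of $A$ and has at most $r$ nonzero entries, so it is zero. Each column of $W_S$ is consequently a linear relation among the rows of $A$, which are independent. Hence $W_S=0$. \hfill$\square$

\section{Block systems under random pivots}

It remains to choose pivots after which most blocks satisfy the hypothesis of Lemma 2. We use a random greedy process, in the spirit of those for hypergraph matchings \cite{AS}. Put
\begin{equation}
\tau=\bigl\lfloor N/\max(4K,\sqrt\Lambda)\bigr\rfloor,\qquad L=N/\tau .
\end{equation}
Then $L\ge4K$, $L\to\infty$, and $L=o(\Lambda)$. Starting from the full system, pivot successively at $\tau$ independent uniform points of $\Omega$. Write $B_S(t)$ and $\ell_S(t)$ for a block and its size after $t$ steps.

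\subsection{Sizes of the blocks}

Fix $S$ and write $\ell(t)=\ell_S(t)$. At each step the size drops by one with probability $\ell^2/N$. If the process is continued indefinitely, the time taken to reach size $a\ge1$ is a sum of independent geometric variables with means $N/\ell^2$, for $a<\ell\le q$. Its mean lies between $N/(a+1)-N/(q+1)$ and $N/a$, and its variance is at most $N^2/(3a^3)$.

For $a=\lfloor L/2\rfloor$ this mean is at least $(2-o(1))\tau$, and for $a\ge2L$ it is at most $\tau/2$. Chebyshev's inequality gives
\begin{align}
\Pr[\ell(\tau)\le L/2]&=O(1/L),\label{small}\\
\Pr[\ell(\tau)>a]&\le\frac{4L^2}{3a^3}\qquad(a\ge2L).\label{large}
\end{align}
Summing the second estimate over $a$ yields
\begin{equation}
\mathbb E\bigl[\ell(\tau)^2\,\mathbf 1_{\ell(\tau)>3L}\bigr]=O(L).
\label{tail}
\end{equation}

\subsection{Lifetimes of rows and columns}

For a row or column $\alpha$ of $M_S$, let $N\lambda(\alpha)$ be the number of times $t\in\{0,\dots,\tau-1\}$ at which $\alpha$ is present in $B_S(t)$. Thus $0\le\lambda(\alpha)\le1/L$. The sum of $\lambda$ over all rows, or over all columns, is
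\begin{equation}
\Theta=\frac1N\sum_{t<\tau}\ell(t).
\end{equation}
Given the past, the mean of $\ell(t+1)$ is $\ell(t)[1-\ell(t)/N]\le\ell(t)e^{-\ell(t)/N}$. Hence $\mathbb E[\ell(\tau)e^\Theta]\le q$. By Markov's inequality and Eq.~(\ref{small}),
\begin{equation}
\Theta\le\Theta_*:=\ln(nq/L)
\label{Theta}
\end{equation}
with probability $1-o(1)$.

A \emph{subcube of codimension $j$} is a set $Q$ of rows, or of columns, obtained by fixing $j$ of the $k$ digits. There are $2(d+1)^k\le2e^{dn/2}$ subcubes in all. Put $H(Q)=\sum_{\alpha\in Q}\lambda(\alpha)$.

Condition on the sequence of sizes $\ell(t)$. The rows are still deleted in a uniformly random order, and so are the columns. Thus $H(Q)$ is the sum of $qd^{-j}$ values drawn without replacement from a fixed list. By Theorem 4 of Hoeffding \cite{Hoeffding}, the mean of a continuous convex function of such a sum is at most its mean for sampling with replacement. For $\theta>0$ this gives
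\begin{align}
\mathbb E\,e^{\theta H(Q)}&\le\exp\Bigl[d^{-j}\sum_\alpha\bigl(e^{\theta\lambda(\alpha)}-1\bigr)\Bigr]\notag\\
&\le\exp\bigl[d^{-j}\,\Theta L\,(e^{\theta/L}-1)\bigr],
\label{mgf}
\end{align}
where the last step uses convexity on $[0,1/L]$.

Suppose that Eq.~(\ref{Theta}) holds and $n$ is large. We apply Eq.~(\ref{mgf}) twice. First take $\theta=\sqrt L$, so that $L(e^{\theta/L}-1)\le1.1\,\theta$. Since $d^{-j}\le1/2$ for $j\ge1$, the bound
\begin{equation}
H(Q)\le0.55\,\Theta_*+dn/\sqrt L\qquad(j\ge1)
\label{H1}
\end{equation}
fails with probability at most $e^{-dn}$. Next take $\theta=dn$ and $j\ge k/20$. Since $L\to\infty$, the exponent in Eq.~(\ref{mgf}) is at most $d^{-k/20}\Theta_*\theta e^{\theta/L}=d^{-k/20}e^{o(n)}=o(1)$. Hence the bound
\begin{equation}
H(Q)\le1\qquad(j\ge k/20)
\label{H2}
\end{equation}
fails with probability at most $2e^{-dn}$.

Call $S$ \emph{typical} if $L/2<\ell_S(\tau)\le3L$ and Eqs.~(\ref{H1}) and (\ref{H2}) hold for all its subcubes of the stated codimensions. A union bound over the subcubes, together with Eqs.~(\ref{small}), (\ref{large}), and (\ref{Theta}), shows that each cut is typical with probability $1-o(1)$. Using also Eq.~(\ref{tail}), we obtain
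\begin{equation}
\mathbb E\sum_{T\ \mathrm{atypical}}|B_T(\tau)|=o(mL^2).
\label{atyp}
\end{equation}

\subsection{Overlap of two blocks}

Fix cuts $S\ne T$ and a point $y\in\Omega$. Put $j=|S\setminus T|$. Both cuts contain party 1, so $1\le j\le k-1$. Define $w_S(t)=\ell_S(t)^{-2}$ if $y\in B_S(t)$, and $w_S(t)=0$ otherwise. Define $w_T(t)$ in the same way.

Suppose that $y$ lies in both blocks at time $t$. Let $X_S$ be the set of the $2\ell_S-1$ points of $B_S$ in the row or column of $y$. A pivot at $x$ multiplies $w_S$ by $1+g_S(x)$, where
\begin{equation}
g_S(x)=\begin{cases}
0,&x\notin B_S,\\
-1,&x\in X_S,\\
(2\ell_S-1)/(\ell_S-1)^2,&x\in B_S\setminus X_S.
\end{cases}
\end{equation}
We have $\sum_xg_S(x)\le0$ and $g_S\le6/\ell_S$, and likewise for $T$. The product $g_Sg_T$ is positive only where both factors equal $-1$ or both are positive. Since $|B_S\cap B_T|\le\ell_S\ell_T$, it follows that
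\begin{equation}
\frac1N\sum_x(1+g_S)(1+g_T)\le1+\frac{|X_S\cap X_T|+36}N.
\label{drift}
\end{equation}

A point of $X_S\cap X_T$ agrees with $y$ on $S$ or on $\bar S$, and also on $T$ or on $\bar T$. If it agrees with $y$ on $S$, it is determined by its column in $B_S$, and this column agrees with $y$ on $\bar S\cap T$ or on $\bar S\cap\bar T$. If it agrees with $y$ on $\bar S$, it is determined by its row in $B_S$, and this row agrees with $y$ on $S\cap\bar T$ or on $S\cap T$.

These conditions define four fixed subcubes $Q_1,\dots,Q_4$ for the cut $S$, two of codimension $j$ and two of codimension $k-j$. Let $u(t)$ be the sum, over these four subcubes, of the number of their members present in $B_S(t)$. Then $|X_S\cap X_T|\le u(t)$. By Eq.~(\ref{drift}),
\begin{equation}
w_S(t)\,w_T(t)\exp\Bigl[-\frac1N\sum_{s<t}\bigl(u(s)+36\bigr)\Bigr]
\end{equation}
is a nonnegative supermartingale. Its initial value is $N^{-2}$, and at $t=\tau$ the exponent equals $-\sum_iH(Q_i)-36/L$.

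When $S$ is typical, Eqs.~(\ref{H1}) and (\ref{H2}) give $\sum_iH(Q_i)\le h_j$, where
\begin{equation}
h_j=\begin{cases}
4,&k/20\le j\le19k/20,\\
1.1\,\Theta_*+2dn/\sqrt L+2,&\text{otherwise}.
\end{cases}
\end{equation}
When both cuts are typical and $y$ lies in both final blocks, we also have $w_S(\tau)w_T(\tau)\ge(3L)^{-4}$. The probability of this event is therefore at most $(3L)^4N^{-2}e^{h_j+36/L}$. Summing over $y$ gives, for the final blocks,
\begin{equation}
\mathbb E\bigl[|B_S\cap B_T|\,\mathbf 1_{S,T\ \mathrm{typical}}\bigr]=O\bigl(e^{h_j}L^4/N\bigr).
\label{pair}
\end{equation}

We now sum Eq.~(\ref{pair}) over $T$. The cuts with $k/20\le j\le19k/20$ contribute $O(mL^4/N)=O(L^4/\Lambda^2)=o(L^2)$. The number of remaining cuts is at most
\begin{equation}
2\Bigl[\sum_{j<k/20}\binom kj\Bigr]^2\le2^{0.29n+1},
\end{equation}
because the binary entropy of $1/20$ is below $0.29$. For each of them $e^{h_j}=(q/L)^{1.1}2^{o(n)}$. Since $L/q\le m^{-1/2}=2^{-n/2+o(n)}$, together they contribute at most
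\begin{equation}
L^2(L/q)^{0.9}\,2^{0.29n+o(n)}\le L^2\,2^{-0.16n+o(n)}.
\end{equation}
Summing over $S$ as well, we find
\begin{equation}
\mathbb E\sum_{S\ne T\ \mathrm{typical}}|B_S\cap B_T|=o(mL^2).
\label{total}
\end{equation}

\subsection{Proof of Theorem 1}

Count the pairs $(S,y)$ in which $S$ is typical and $y$ is a shared point of the final block $B_S$. If $y$ lies in a second typical block, the pair is counted in Eq.~(\ref{total}). Otherwise $y$ determines $S$ and lies in an atypical block, so the pair is counted in Eq.~(\ref{atyp}). The expected number of pairs is thus $o(mL^2)$.

Let $\mathcal G$ be the set of typical cuts whose final block has at most $L^2/16$ shared points. The expected number of cuts outside $\mathcal G$ is $o(m)$. Fix a sequence of pivots for which this number is $o(m)$.

For $S\in\mathcal G$ we have $\ell_S>L/2\ge2K$ and $L^2/16<\ell_S^2/4$. By Lemma 2, the final system realizes every $c$ in the statement of the theorem. Applying Lemma 1 to the pivots in reverse order shows that the full system realizes $c$ too. \hfill$\square$

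\section{Determinants of the coefficient matrices}

For qubits, the determinants $\det M_S$ are the polynomial invariants of degree $2^{n/2}$ studied in \cite{LLdet}. At the level of these invariants, no cuts need to be excluded.

\textsl{Theorem 2.} Let $d=2$, and let $n$ be 6 or a sufficiently large even number. The map $\psi\mapsto(\det M_S(\psi))_S$ is onto $\mathbb C^m$, so the determinants are algebraically independent. Moreover, every $c\in\{0,1\}^m$ is the corank vector of a regular state.

\textsl{Proof.} Identify $x\in\Omega$ with the set of its digits equal to 1. Let $Z$ be a collection of $k$-element sets that contains exactly one set from each complementary pair, and let $\psi$ be supported on $Z$. Then $M_S(\psi)$ is block diagonal, with square blocks $D_{S,0},\dots,D_{S,k}$. The entries of $D_{S,j}$ are $\psi((S\setminus A)\cup B)$, where $A\subseteq S$, $B\subseteq\bar S$, and $|A|=|B|=j$. The two outer blocks are the numbers $\psi(S)$ and $\psi(\bar S)$.

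Suppose that $\psi$ is nonzero at every member of $Z$ and that all the inner blocks, with $1\le j\le k-1$, are nonsingular. Then $M_S(\psi)$ has corank one. Its conormal space is spanned by the basis vector of whichever of $S$ and $\bar S$ is missing from $Z$. These basis vectors differ for different cuts, so $\psi$ is regular.

The gradient of the determinant at a matrix of corank one spans the conormal space. The determinant map is therefore a submersion at $\psi$, where it vanishes. It takes all sufficiently small values at nearby states, and these states are regular with coranks at most one. By homogeneity it takes all values. It remains to find $Z$ and $\psi$.

For $n=6$, take $|\psi\rangle=\sum_{x\in Z}|x\rangle$ with
\begin{align}
Z=\{&123,\,134,\,145,\,156,\,126,\notag\\
&235,\,346,\,245,\,356,\,246\}.
\end{align}
These are the triangles of the six-vertex projective plane. No two are complementary, each pair of qubits lies in two of them, and each qubit lies in five. It follows that, for each cut, one inner block is a $3\times3$ permutation matrix and the other has two ones in every row and column. Their determinants are $\pm1$ and $\pm2$.

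For large $n$, choose $Z$ by an independent fair coin for each complementary pair. Partition the rows and columns of each inner block so as to obtain square diagonal pieces. For $j=1$ and $j=k-1$ the whole block is one piece, of size $k$. For other $j$ use pieces of sizes between $k^2/5$ and $k^2$. When $j=k/2$, keep the rows with $1\in A$ apart from those with $1\notin A$. No piece then contains two complementary sets, so its entries are decided by distinct coins.

Call a piece bad if its entries in $Z$ contain no perfect matching. By Hall's theorem, a bad piece of size $s$ has an $a\times(s+1-a)$ submatrix with no entry in $Z$, for some $a$. For large $s$ this has probability at most
\begin{equation}
2\sum_{1\le a\le(s+1)/2}\binom sa\binom s{a-1}2^{-a(s+1-a)}\le2^{-s/3}.
\end{equation}
A piece involves at most $k^4$ coins. A coin affects at most $4k^2$ pieces of size $k$ and at most $2m$ others. So the probabilities of being bad, summed over the pieces that share a coin with a given piece, total at most
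\begin{equation}
k^4\bigl(4k^2\,2^{-k/3}+2m\,2^{-k^2/15}\bigr)=o(1).
\end{equation}
The Lov\'asz local lemma \cite{AS} states that a finite family of events can all be avoided if each has probability below $1/2$ and the probabilities of its neighbors in a dependency graph sum to at most $1/4$. Hence some $Z$ has no bad piece. Every inner block then has a perfect matching in $Z$, and is nonsingular for generic $\psi$ supported on $Z$. \hfill$\square$

For example, all $1024$ rank vectors in $\{7,8\}^{10}$ occur for six qubits. For four qubits, by contrast, two singular coefficient matrices force the third to be singular \cite{LT,GMO}.

\section{Discussion and summary}

Two questions remain open. Theorem 1 leaves $o(m)$ cuts at full rank, and we have not shown that this exception can be removed beyond the cases in Theorem 2. Also, the upper bound in Eq.~(\ref{count}) applies only to families with a component of the expected dimension. Other families exist, such as that of the product states. For qubits, our lower bound on $\log_2\nu(n)$ and the upper bound $mn/2$ still differ by a factor of order $n/\log n$.

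To summarize, the ranks of the coefficient matrices distinguish doubly exponentially many nonempty SLOCC families of genuinely entangled $n$-qubit states. Almost all the coranks can be chosen independently up to $o(\Lambda)$, which is the optimal scale for regular states. This gives the leading asymptotics of $\log_2\nu_0(n)$ in every local dimension, and the order of $\log_2\nu(n)$ in every local dimension above two.

\begin{thebibliography}{99}
\bibitem{Nielsen} M.A. Nielsen and I.L. Chuang, \textsl{Quantum Computation and Quantum Information} (Cambridge Univ. Press, Cambridge, 2000).

\bibitem{Dur} W. D\"ur, G. Vidal, and J.I. Cirac, Phys. Rev. A 62, 062314 (2000).

\bibitem{Verstraete} F. Verstraete, J. Dehaene, B. De Moor, and H. Verschelde, Phys. Rev. A 65, 052112 (2002).

\bibitem{LL} X. Li and D. Li, Phys. Rev. Lett. 108, 180502 (2012); arXiv:1106.6105.

\bibitem{LL2} X. Li and D. Li, Phys. Rev. A 86, 042332 (2012); arXiv:1201.2229.

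\bibitem{Wang} S. Wang, Y. Lu, M. Gao, J. Cui, and J. Li, J. Phys. A: Math. Theor. 46, 105303 (2013).

\bibitem{GMO} M. Gharahi, S. Mancini, and G. Ottaviani, Phys. Rev. Research 2, 043003 (2020).

\bibitem{GW} G. Gour and N.R. Wallach, Phys. Rev. Lett. 111, 060502 (2013).

\bibitem{CK} E. Carlini and J. Kleppe, J. Pure Appl. Algebra 215, 1999 (2011).

\bibitem{HdV} M. Huber and J.I. de Vicente, Phys. Rev. Lett. 110, 030501 (2013).

\bibitem{CHLW} J. Cadney, M. Huber, N. Linden, and A. Winter, Linear Algebra Appl. 452, 153 (2014).

\bibitem{Song} Z. Song, L. Chen, Y. Sun, and M. Hu, IEEE Trans. Inf. Theory 69, 2385 (2023).

\bibitem{LT} J.-G. Luque and J.-Y. Thibon, Phys. Rev. A 67, 042303 (2003). Reference \cite{GMO} attributes the relation to Segre.

\bibitem{Hein} M. Hein, W. D\"ur, J. Eisert, R. Raussendorf, M. Van den Nest, and H.-J. Briegel, arXiv:quant-ph/0602096.

\bibitem{Harris} J. Harris, \textsl{Algebraic Geometry: A First Course} (Springer, New York, 1992), Lecture 14.

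\bibitem{KTT} F.J. Kir\'aly, L. Theran, and R. Tomioka, J. Mach. Learn. Res. 16, 1391 (2015).

\bibitem{AS} N. Alon and J.H. Spencer, \textsl{The Probabilistic Method}, 4th ed. (Wiley, Hoboken, 2016).

\bibitem{Hoeffding} W. Hoeffding, J. Am. Stat. Assoc. 58, 13 (1963).

\bibitem{LLdet} X. Li and D. Li, J. Phys. A: Math. Theor. 45, 075308 (2012).
\end{thebibliography}

\end{document}
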